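# Max-Min Allocation with Intervals of Items

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the restricted max-min allocation (Santa Claus) problem when the items lie on a line and every player accepts an interval of them. Khodamoradi, Krishnamurti, Rafiey and Stamoulis gave a PTAS for inclusion-free intervals and asked whether one exists for arbitrary intervals. We show that the answer is no: any ratio below $3/2$ is NP-hard to achieve, even if all values are 1, 2 or 3. We match this bound with a $(3/2+\varepsilon)$-approximation in quasi-polynomial time. We also give a $(7/4+\varepsilon)$-approximation in polynomial time, where the best ratio previously known was $4+\varepsilon$. Both algorithms rest on a dynamic program for matching intervals to bundles that have bounded overlap.

## 1 Introduction

In the restricted max-min allocation problem, indivisible items are distributed among players. Each item has a fixed value, each player accepts only some of the items, and the goal is to maximize the smallest total value received by a player. The problem admits a $(4+\varepsilon)$-approximation [7, 8], and ratios below 2 are NP-hard to achieve [4].

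We consider the case where the items are linearly ordered and each player accepts consecutive items. In other words, the bipartite graph of players and items is convex on the item side. This happens, for example, when items are offered at fixed times and each player is present during one time window.

A PTAS for this case was announced in [12]. The revised version [13] proves it only for *inclusion-free* instances, where no interval lies strictly between the endpoints of another, and poses the general case as an open problem. For arbitrary intervals we know of no earlier ratio better than the general $4+\varepsilon$, and of no hardness of approximation beyond strong NP-hardness.

This raises three questions. (1) Is there a PTAS? (2) If not, what is the best achievable ratio? (3) Is the problem easier than the general one, in that a ratio below 2 is possible in polynomial time? We answer (1) and (3), and we answer (2) for quasi-polynomial time; see Table 1.

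| | Previously known | This paper |
|---|---|---|
| Polynomial time | $4+\varepsilon$ [7, 8] | $7/4+\varepsilon$ (Theorem 2) |
| Quasi-polynomial time | $4+\varepsilon$ [7, 8] | $3/2+\varepsilon$ (Theorem 1) |
| Hardness | strongly NP-hard | no ratio below $3/2$ (Theorem 3) |

*Table 1: Max-min allocation with arbitrary intervals of items.*

In particular, $3/2$ is the exact approximation threshold for quasi-polynomial algorithms, unless all of NP can be solved in quasi-polynomial time.

Our algorithms reduce the problem to an auxiliary problem that we call *pattern assignment*. All players have the same demand, so they can exchange entire bundles, much as equal-length jobs can exchange time slots. The difficulty is that bundles may be nested arbitrarily deeply. For bundles of two large items, an uncrossing argument makes this nesting harmless. For bundles containing small items, we give up a little value so that few distinct bundle spans cover any point. We then show that the line can be cut in many places so that the players on each side have a short description. This yields a dynamic program.

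### 1.1 Related Work

Bansal and Sviridenko [2] introduced the configuration LP for the Santa Claus problem. Its integrality gap in the restricted case is at most 3.534 by Haxell and Szabó [11], and at most 3.4 by Boehmer and Huang [5]. These proofs do not construct an allocation in polynomial time. For inclusion-free intervals, Mastrolilli and Stamoulis [17] gave a 2-approximation before the PTAS of [13].

A different problem arises when the *players* (machines) are ordered and each item (job) is acceptable to consecutive players. Maack and Jansen [15] ruled out a PTAS for that problem, under both the makespan and the max-min objectives. Maack, Pukrop and Rodriguez Rasmussen [16] strengthened the hardness and gave a $(2-1/24)$-approximation for makespan. Convexity on one side of a bipartite graph does not imply convexity on the other, so these results do not cover our setting.

Our dynamic program builds on the exchange argument and the decomposition by deadlines that Baptiste [3] developed for equal-length jobs. Shachnai, Shavitt and Wiese [18] extended this technique to jobs that exchange whole resource profiles, with subproblems that record the resources shared at their boundaries. We use both features. In these two papers all jobs occupy the same length of time, so nesting does not occur. We also use the linear grouping technique of Fernandez de la Vega and Lueker [10].

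Our hardness proof passes through a problem of choosing one interval from each of several pairs. Problems of this kind were shown to be hard by Arkin et al. [1], and pairs of alternatives play a similar role in a scheduling reduction of Elffers and de Weerdt [9].

## 2 Preliminaries

### 2.1 Allocations

There are $n$ players and $m$ linearly ordered items with nonnegative integer values. Player $j$ has a nonempty interval $I_j$ of items, called its *window*. An *allocation* gives the players disjoint bundles, each contained in the window of its owner. Its value is the smallest total value of a bundle, and OPT is the largest value of an allocation. An $\alpha$-approximation returns an allocation of value at least $\mathrm{OPT}/\alpha$.

The *hull* of a set of items is the smallest interval containing it. We write $[M]=\{1,\dots,M\}$.

### 2.2 Fractional Allocations

We use two standard facts. The first follows from the max-flow min-cut theorem, since a union of windows splits into disjoint intervals.

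**Fact 1.** Give each player a nonnegative demand. The demands can be met by a fractional allocation if and only if, for every interval $J$, the total demand of the players with $I_j\subseteq J$ is at most the total value of $J$. If the demands are integers and all values are 0 or 1, the allocation can be chosen integral.

**Fact 2** (Bezáková and Dani [4], building on [14]). Given a fractional allocation of items of value at most $v$, one can compute in polynomial time an allocation in which each player loses at most $v$.

## 3 A $(3/2+\varepsilon)$-Approximation in Quasi-Polynomial Time

We first define pattern assignment and the width of its solutions. We then reduce max-min allocation to instances that have a solution of logarithmic width. Finally, we solve such instances by dynamic programming.

### 3.1 The Pattern Assignment Problem

An instance consists of items $1,\dots,M$ on a line and $n$ players with windows. Each item has one of $K$ *types*. Some types are declared *big* and some *medium*. We are also given a set $\Pi$ of *patterns*, which are nonempty multisets of types. The set $\Pi$ contains every multiset consisting of one big type and every multiset consisting of two medium types.

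A *solution* gives the players disjoint bundles $B_j\subseteq I_j$ such that the types in each bundle form a pattern. A player is a *single* if its bundle is one big item, a *pair* if its bundle is two medium items, and *mixed* otherwise.

**Definition 1.** A *layout* is a solution together with a *span* $S_j=[s_j,e_j]$ for every player. This is an interval of items with $B_j\subseteq S_j\subseteq I_j$. For singles and pairs, $S_j$ must be the hull of $B_j$. The layout has *width* at most $w$, where $w\ge1$, if every item lies in at most $w$ distinct spans of mixed players.

Any number of mixed players may share a span, and the spans of pairs are not restricted at all.

### 3.2 Reduction to Pattern Assignment

Fix a target value $T$ and scale the values so that $T=1$. The reduction has three parameters: a number $\beta\le 2/3$, an integer $g\ge21$, and an integer $W$ with $\beta g\le W\le g$. This section uses $\beta=2/3$ and $W=g-4$. Section 4 uses other values.

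An item of value $v$ is *big* if $v\ge\beta$, *medium* if $\beta/2\le v<\beta$, and *small* otherwise. A medium item has *weight* $\lfloor gv\rfloor$.

We replace the small items by *grains* of weight 1, as follows. If the total value of the small items grows from $\sigma$ to $\sigma'$ at some item, we replace that item by one grain for each multiple of $1/g$ in $(\sigma,\sigma']$. Thus an interval $J$ whose small items have total value $f(J)$ receives $\gamma(J)$ grains, where
$$\lfloor g f(J)\rfloor\le\gamma(J)<g f(J)+1. \tag{1}$$

There is one type for big items, one for grains, and one for each weight of a medium item. The patterns are:

- one big item;
- two medium items;
- at most one medium item together with grains, of total weight $W$.

We have $K\le g+2$ and $M\le gm$.

**Lemma 1.** From a solution of this instance one can compute in polynomial time an allocation of value at least $\min\{\beta,\ (W-1)/g-\beta/2\}$.

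*Proof.* Players keep their big and medium items, so singles and pairs receive at least $\beta$. A mixed player holds $y\ge1$ grains, and we let it demand small items of value $(y-1)/g$. By (1), the demands of the players whose windows lie in an interval $J$ sum to at most $f(J)$. By Facts 1 and 2, we can meet each demand up to a loss of $\beta/2$. A medium item of weight $\omega$ has value at least $\omega/g$, and the bound follows. ∎

For the converse, assume $\mathrm{OPT}\ge1$ and fix an optimal allocation. A player with a big item keeps only that item. Any other player with at least two medium items keeps only two of them. The remaining players are *special*. A special player $j$ has at most one medium item. Let $\omega_j$ be its weight, with $\omega_j=0$ if there is none. The small items of $j$ have value at least $y_j/g$, where $y_j=g-1-\omega_j$.

Number the grains from left to right, and let $G_j$ be the interval of grains in the window of $j$. By (1), $G_j$ is nonempty for every special player. Applying (1) to the hull of the relevant windows shows that every interval $J$ of grains satisfies
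$$\sum_{j\text{ special},\ G_j\subseteq J}y_j\le|J|. \tag{2}$$

Let $p_j$ be the largest power of two that is at most $\max\{1,|G_j|/(4g)\}$, so that $|G_j|<8gp_j$. Partition the grains into consecutive blocks of size $p_j$, starting from the first grain. The *core* $C_j$ is the union of the full blocks contained in $G_j$. Special players with the same $p_j$ and the same core form a *class*. Call every $g$-th grain *reserved*.

**Lemma 2.** We can give every special player $j$ its own set of $g-3-\omega_j$ unreserved grains from $C_j$.

*Proof.* On each side, $C_j$ omits at most $p_j-1\le|G_j|/(4g)$ grains of $G_j$. Hence $|C_j|\ge|G_j|/2$, and at most $|C_j|/(2g)$ grains are omitted on each side.

Let $J$ be an interval of grains. The sets $G_j$ of the players with $C_j\subseteq J$ lie in a common interval of at most $(1+1/g)|J|$ grains. By (2), and since $y_j\le g$,
$$\sum_{C_j\subseteq J}(y_j-2)\le\Big(1-\frac2g\Big)\Big(1+\frac1g\Big)|J|\le\Big(1-\frac1g\Big)|J|.$$
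The left side is an integer, so it is at most $|J|-\lceil|J|/g\rceil$. The interval $J$ has at least this many unreserved grains. Now apply Fact 1. ∎

Each special player now holds a bundle of weight $g-3$. We spend one more grain per player to make many spans equal.

**Lemma 3.** Let $\beta=2/3$ and $W=g-4$. If $\mathrm{OPT}\ge1$, the instance has a layout of width $O(g^4\log(M+1))$.

*Proof.* Start from Lemma 2 and fix a class. Let $C$ be the hull of its core. Every member gives up one grain. A member with no medium item, or with a medium item inside $C$, receives the span $C$.

Divide the other members into at most $2g$ groups, according to the weight $\omega$ of the medium item and the side of $C$ on which it lies. Consider a group of $c$ players, and let $u=\lfloor c/g\rfloor$.

If $u=0$, each player receives as its span the hull of $C$ and its medium item. This creates fewer than $g$ spans.

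If $u\ge1$, sort the players from the nearest medium item to the farthest. Split them into batches of $u$ consecutive players, where the last batch may be smaller. There are at most $2g$ batches.

- Each player outside the first batch replaces its medium item by that of a distinct player of the preceding batch. Its span is the hull of $C$ and all medium items of the preceding batch. This span lies in its window.
- Each player of the first batch replaces its medium item by $\omega$ of the grains given up by the group, and receives the span $C$. There are enough such grains, since $u\omega\le ug\le c$.

All special players now have bundles of weight $W$. Each class uses $O(g^2)$ distinct spans, and each of them lies in the window of a member.

Fix an item $x$ and a block size $p$. If a player with $p_j=p$ has $x$ in its window, then its core lies within $8gp$ grains on either side of $x$. The core begins and ends at block boundaries, so it has $O(g^2)$ possibilities. There are $O(\log(M+1))$ block sizes, which gives the claimed width. ∎

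### 3.3 An Algorithm for Pattern Assignment

We may assume that no window is empty. Write the window of player $j$ as $[r_j,d_j]$. Here $r_j$ is its first item, and the *deadline* $d_j$ is its last item plus $j/(n+1)$. Thus deadlines are distinct and are not integers.

We first bring a layout into a normal form. Property (N1) is the exchange property of [3, 18]. Properties (N2) and (N3) control the nesting of pairs.

**Lemma 4.** If there is a layout of width at most $w$, then there is one with the following properties.

- **(N1)** If $d_j<d_h$ and $S_h\subseteq I_j$, then $s_j\le s_h$.
- **(N2)** The spans of any two pairs are disjoint or nested.
- **(N3)** Let $j,j'$ be pairs with $S_j\subsetneq S_{j'}$, and let $h\ne j'$ be a player with $S_h\subseteq I_j$, where $h=j$ is allowed. Then $I_h$ contains neither $\{s_j,s_{j'}\}$ nor $\{e_j,e_{j'}\}$.

*Proof.* Among the layouts of width at most $w$, minimize the total length of the spans of pairs. Subject to this, maximize $\sum_j d_js_j$. None of the following exchanges alters the family of spans of mixed players.

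If (N1) fails, then $r_h\le s_h<s_j$ and $e_j<d_j<d_h$, so $S_j\subseteq I_h$. Swapping the bundles and spans of $j$ and $h$ increases $\sum_j d_js_j$ and preserves the total length.

If (N2) fails, there are pairs with $s_j<s_h<e_j<e_h$. Giving $\{s_j,s_h\}$ to $j$ and $\{e_j,e_h\}$ to $h$ decreases the total length.

If (N3) fails, give $h$ the two left endpoints or the two right endpoints, whichever its window contains. Give the other two endpoints to $j'$. If $h\ne j$, give $j$ the former bundle and span of $h$. Again the total length decreases. ∎

Fix a layout as in Lemma 4, and put
$$\Lambda=(4w+5)(4w+6),\qquad \mathcal D=\{0,d_1,\dots,d_n\}.$$
A *quadrant* is a set of players of the form
$$Q(x,D)=\{j: r_j\le x,\ d_j\le D\}.$$
A *$D$-mark* at $x$ consists of the item $x$ and a span that has $x$ as an endpoint and belongs to some player with $d_j>D$. Equal spans are counted once. Hence each item carries at most $w+1$ $D$-marks.

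The dynamic program will consider only players with deadline at most $D$, and the $D$-marks measure how much the other players interfere with them. The next definition describes the places where we can split a subproblem.

**Definition 2.** Let $D\in\mathcal D$. A *$D$-cut* $(L,\varphi)$ consists of a union $L$ of at most $4w+5$ quadrants and a position $\varphi\in\{0,\dots,M\}$, such that:

- **(C1)** $L\subseteq Q(\varphi,D)$.
- **(C2)** The misplaced players have at most $\Lambda$ distinct spans. A player with $d_j\le D$ is *misplaced* if $j\in L$ and $e_j>\varphi$, or if $j\notin L$ and $s_j\le\varphi$.
- **(C3)** For each $D'\in\mathcal D$ with $D'\le D$, there is an $a\in\{0,\dots,\varphi\}$ such that $Q(a,D')\subseteq L$ and $(a,\varphi]$ contains at most $\Lambda$ $D'$-marks.

If $(L,\varphi)$ is a $D$-cut and $D'\le D$, then its *restriction* $(L\cap Q(M,D'),\varphi)$ is a $D'$-cut. The following lemma shows that a cut can be found shortly after any position.

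**Lemma 5.** For all $t\in[M]$ and $D\in\mathcal D$, there is a $D$-cut $(L,\varphi)$ such that $\varphi\ge t$, $Q(t,D)\subseteq L$, and $(t,\varphi]$ contains at most $\Lambda$ $D$-marks.

*Proof.* Say that a player $j$ *crosses* $x$ if $s_j\le x<e_j$. We construct positions $t=x_0\le x_1\le\dots\le x_q$ and thresholds $D=D_1\ge\dots\ge D_q$ by alternating two kinds of steps.

- **Odd step $i$.** Consider the pairs with deadline at most $D_i$ that cross $x_{i-1}$. Their spans are nested, by (N2). If there is at most one, let $x_i=x_{i-1}$. Otherwise let $x_i$ be the right endpoint of the second largest span. If no player $j\in Q(x_i,D_i)$ has $s_j>x_i$, stop with $q=i$.
- **Even step $i$.** Among the players $j\in Q(x_{i-1},D_{i-1})$ with $s_j>x_{i-1}$, let $h_i$ have the latest deadline. Put $x_i=s_{h_i}$, $D_i=d_{h_i}$ and $D_{i+1}=e_{h_i}$.

Let $\varphi=x_q$ and $L=\bigcup_{i=1}^q Q(x_i,D_i)$. Clearly $Q(t,D)\subseteq L\subseteq Q(\varphi,D)$, which gives (C1).

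*The number of steps.* For even $i$, if $h_{i+2}$ exists, then $s_{h_i}<s_{h_{i+2}}$ and $e_{h_{i+2}}<e_{h_i}$. So the spans of $h_2,h_4,\dots$ are strictly nested. At most $w$ of these players are mixed, and only the last can be a single.

Suppose $h_i$ is a pair. By (N2), the span of every pair crossing $x_i$ contains $S_{h_i}$, so that pair has deadline greater than $D_{i+1}$. Hence $x_{i+1}=x_i$, and the window of $h_{i+2}$ contains $s_{h_i}$. By (N3) with $h=j=h_{i+2}$ and $j'=h_i$, the player $h_{i+2}$ is not a pair.

Thus no two consecutive players $h_i$ are pairs. There are at most $2w+2$ even steps, and $q\le4w+5$.

*Claim A. For odd $i$, at most one pair with deadline at most $D_i$ crosses $x_i$.*

This is clear if $x_i=x_{i-1}$. Otherwise $x_i=e_j$, where $j$ has the second largest span in step $i$. A pair crossing $x_i$ has a span strictly containing $S_j$, by (N2). It therefore also crosses $x_{i-1}$. If its deadline is at most $D_i$, it must be the pair with the largest span.

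*Claim B. For each $i$, the players with deadline greater than $D_i$ have at most $2w+3$ distinct spans with an endpoint in $(x_{i-1},x_i]$.*

Let $k$ be a player with $d_k>D_i$ whose span has such an endpoint.

First let $i$ be odd, and let $j'$ and $j$ have the largest and second largest spans in step $i$. If $S_k\subseteq S_j$, then $I_k$ contains $e_j$ and $e_{j'}$, because $d_k>d_{j'}$. This contradicts (N3). So $S_k$ has an endpoint in $S_j$ but is not contained in $S_j$. By (N2) and the disjointness of the bundles, $k$ is mixed. Moreover, $S_k$ contains $x_{i-1}$ or $x_i$. There are at most $2w$ such spans.

Now let $i$ be even, and write $h=h_i$. If $S_k\subseteq(x_{i-1},x_i)$, then $S_k\subseteq I_h$ and $s_k<s_h$, contradicting (N1). So $S_k$ contains $x_{i-1}$ or $x_i$, which leaves at most $2w$ spans of mixed players. At most one single or pair has $x_i$ as an endpoint. It remains to count the pairs with an endpoint in the open interval $(x_{i-1},x_i)$.

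- If $s_k$ lies in this interval, then (N1) gives $e_k>d_h$, so $S_h\subseteq S_k$. Two such pairs would be nested, and $I_h$ would contain both left endpoints. This contradicts (N3).
- Otherwise $s_k\le x_{i-1}<e_k<x_i$. Then $S_h\subseteq I_k$, since $d_k>d_h$. Two such pairs would be nested, and $I_h$ would contain both right endpoints. This also contradicts (N3).

This proves Claim B.

*The marks.* Each span has at most two endpoints and $D_i\le D$ for all $i$. By Claim B, $(t,\varphi]$ contains at most $q(4w+6)\le\Lambda$ $D$-marks.

For (C3), let $i$ be the last index with $D_i\ge D'$, and take $a=x_i$. Then $Q(a,D')\subseteq L$. All later thresholds are below $D'$, so Claim B bounds the number of $D'$-marks in $(a,\varphi]$ by $\Lambda$.

*The misplaced players.* Suppose $j\notin L$, $d_j\le D$ and $s_j\le\varphi$. Then $s_j\ge r_j>t$, so $s_j\in(x_{i-1},x_i]$ for some $i$. Since $j\notin Q(x_i,D_i)$, we have $d_j>D_i$. By Claim B, these players have at most $q(2w+3)$ distinct spans.

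Next suppose $j\in L$ and $e_j>\varphi$. Let $i$ be the last index with $j\in Q(x_i,D_i)$. We show that $s_j\le x_i$.

- Let $i$ be odd. If $s_j>x_i$, then step $i+1$ takes place, and the choice of $h_{i+1}$ gives $j\in Q(x_{i+1},D_{i+1})$. This contradicts the choice of $i$.
- Let $i$ be even. Then $d_j>D_{i+1}=e_{h_i}$, so $S_{h_i}\subseteq I_j$. Either $j=h_i$, or (N1) gives $s_j\le s_{h_i}=x_i$.

So $j$ crosses both $x_i$ and $\varphi$, and in particular is not a single. The mixed players of this kind have at most $w$ distinct spans.

For odd $i$, Claim A allows at most one such pair. For even $i$, there is at most one such pair besides $h_i$. Indeed, two of them would be nested, both windows would contain $S_{h_i}$, and both right endpoints would lie in $(x_i,d_{h_i}]\subseteq I_{h_i}$. This contradicts (N3).

In total, the misplaced players have at most $q(2w+3)+w+2q\le\Lambda$ distinct spans, proving (C2). ∎

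We now describe the dynamic program. It does not know the layout, and it tracks items that cross a cut only by their number, type and span.

A *cell* is a triple $(A,J,\tau)$ of the following form.

- $A=L_2\setminus L_1$, where $L_1$ and $L_2$ are unions of at most $4w+5$ quadrants.
- $J$ is a possibly empty interval of items.
- $\tau$ assigns an integer $\tau(S,\theta)\in[-M,M]$ to each interval $S$ of items and each type $\theta$. It is nonzero for at most $5\Lambda+w+2$ intervals $S$.

A *witness* for the cell lets each player $j\in A$ request a pattern from some interval $S\subseteq I_j$. It also labels some items of $J$, each with an interval containing it. For all $S$ and $\theta$ we require
$$\tau(S,\theta)=\#\{\text{items of type }\theta\text{ requested from }S\}-\#\{\text{items of type }\theta\text{ in }J\text{ labeled }S\}.$$

A cell with $|A|+|J|\le1$ is *accepted* if it has a witness, which we check directly. A larger cell is accepted if there are accepted cells $(A_1,J_1,\tau_1)$ and $(A_2,J_2,\tau_2)$, both of smaller size $|A_i|+|J_i|$, such that $A=A_1\sqcup A_2$, $J=J_1\sqcup J_2$ and $\tau=\tau_1+\tau_2$. The *root* is the cell $([n],[M],0)$.

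**Lemma 6.** The dynamic program runs in time $(n+M)^{O(Kw^2)}\cdot|\Pi|^{O(1)}$. If it accepts the root, it yields a solution. It accepts the root whenever there is a layout of width at most $w$.

*Proof.* There are at most $(M+1)(n+1)$ distinct quadrants and $\Lambda=O(w^2)$. Hence there are $(n+M)^{O(Kw^2)}$ cells, and we can try all combinations of two cells.

Witnesses of two disjoint cells combine into a witness of their sum, so we obtain a witness for every accepted cell. In a witness for the root, the requests from each interval $S$ can be filled with the items labeled $S$. This gives a solution.

For the last assertion, fix a layout as in Lemma 4. Let each player request its pattern from its span, and label each allocated item with the span of its owner. For any $A$ and $J$, this defines a vector $\tau_{A,J}$. These vectors add up under disjoint unions. We prove the following statement.

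> Let $D\in\mathcal D$, and let $(L_1,\varphi_1)$ and $(L_2,\varphi_2)$ be $D$-cuts with $L_1\subseteq L_2$ and $\varphi_1\le\varphi_2$. Put $A=L_2\setminus L_1$ and $J=(\varphi_1,\varphi_2]$. If $J$ contains at most $3\Lambda+2$ $D$-marks, then $(A,J,\tau_{A,J})$ is an accepted cell.

First we check that it is a cell. If $\tau_{A,J}(S,\cdot)\ne0$, then some player $j$ with span $S$ either is in $A$ and has an item outside $J$, or is outside $A$ and has an item in $J$. If $d_j\le D$, then $j$ is misplaced for one of the two cuts. If $d_j>D$, then either $S$ gives a $D$-mark in $J$, or $j$ is mixed and $S\supseteq J$. So there are at most $2\Lambda+(3\Lambda+2)+w$ such intervals $S$.

We prove acceptance by induction on $D$ and, for fixed $D$, on $|J|$. Cells with $|A|+|J|\le1$ are accepted directly. For the others there are three cases.

*Case 1: $D=0$.* Then $A=\emptyset$, and $(\emptyset,\varphi)$ is a 0-cut for every $\varphi$. Split $J$ into two nonempty intervals and apply induction.

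*Case 2: $D=d_j$, and $J$ contains at most $3\Lambda$ $D$-marks.* Let $D'$ be the predecessor of $D$ in $\mathcal D$. Only the span of $j$ can add new marks, so $J$ contains at most $3\Lambda+2$ $D'$-marks. Apply induction to the restrictions of the two cuts. This shows that the cell of $A\setminus\{j\}$ and $J$ is accepted. If $j\in A$, combine it with the cell of $\{j\}=Q(M,D)\setminus Q(M,D')$ and the empty interval.

*Case 3: $D>0$, and $J$ contains more than $3\Lambda$ $D$-marks.* Let $(L,\varphi)$ be the cut from Lemma 5 for $t=\varphi_1+1$. Then $(\varphi_1,\varphi]$ contains at most $w+1+\Lambda\le2\Lambda$ $D$-marks. By (C3), there is an $a\le\varphi_2$ such that $Q(a,D)\subseteq L_2$ and $(a,\varphi_2]$ contains at most $\Lambda$ $D$-marks. These two intervals cannot cover $J$, so $\varphi_1<\varphi<a\le\varphi_2$. Moreover,
$$L_1\subseteq Q(t,D)\subseteq L\subseteq Q(\varphi,D)\subseteq Q(a,D)\subseteq L_2.$$
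Apply induction to the cuts $(L_1,\varphi_1),(L,\varphi)$ and to the cuts $(L,\varphi),(L_2,\varphi_2)$, and add the two cells.

Finally, take $D=\max\mathcal D$ and the cuts $(\emptyset,0)$ and $([n],M)$. There are no $D$-marks, and the resulting cell is the root. ∎

Combining Lemmas 1, 3 and 6 gives our main algorithmic result.

**Theorem 1.** For every fixed $\varepsilon>0$, max-min allocation with intervals of items has a $(3/2+\varepsilon)$-approximation that runs in time $N^{O(\log^2N)}$, where $N$ is the input length.

*Proof.* For a target $T$, build the instance with $\beta=2/3$ and $W=g-4$. Run the dynamic program with the width from Lemma 3. It succeeds whenever $T\le\mathrm{OPT}$. Whenever it succeeds, Lemma 1 gives an allocation of value at least $(2/3-5/g)T$.

Binary search over the integers finds a successful target $T\ge\mathrm{OPT}$, unless $\mathrm{OPT}=0$, in which case any allocation is optimal. Choose the constant $g$ large enough in terms of $\varepsilon$. Then $K$ and $|\Pi|$ are constants, and $w=O(\log N)$. ∎

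## 4 A $(7/4+\varepsilon)$-Approximation in Polynomial Time

The logarithm in Lemma 3 comes from bundles that combine grains with a distant medium item. With a smaller $\beta$, we can separate the two parts of such bundles and obtain constant width. In this section $g\ge21$ is a multiple of 7, $\beta=4/7$, and $W=6g/7-6$.

**Lemma 7.** With these parameters, if $\mathrm{OPT}\ge1$, the instance has a layout of width $O(g^4)$.

*Proof.* Start from Lemma 2. Put $p_0=128g^3$. Call a class *long* if its block size is at least $p_0$, and *short* otherwise.

Each player in a short class discards grains until its bundle has weight $W$, and takes its entire window as its span. If this window contains an item $x$, then the player holds a grain within $8gp_0$ grains of $x$. So $O(gp_0)=O(g^4)$ such spans contain $x$.

In each long class, divide the players holding a medium item into two groups, according to whether that item lies to the left of the core. Within each group, match the players in couples, leaving at most one player unmatched. In each couple, one window contains both medium items, because both windows contain the core. That player takes both medium items and becomes a pair. The other player takes both sets of grains, and so holds at least $2(g-3-4g/7)=W$ grains of its core.

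Let $X$ be the set of players in long classes that have not become pairs. Except for at most two per class, each of them holds at least $W$ grains of its core. We replace their bundles by bundles of nearby grains.

Call a grain *free* if no player in a short class holds it. Let $J$ be an interval of grains that contains the cores of exactly $\ell\ge1$ players of $X$. Then $|J|\ge p_0$. At most $8g|J|/p$ classes of block size $p$ have their core in $J$. Summing over the powers of two $p\ge p_0$, at most $32g|J|/p_0$ of the $\ell$ players are exceptions. All reserved grains are also free, and no player holds them. Hence the number of free grains in $J$ is at least
$$W\Big(\ell-\frac{32g|J|}{p_0}\Big)+\frac{|J|}{g}-1\ \ge\ W\ell+\frac{3|J|}{4g}-1\ \ge\ W(\ell+2). \tag{3}$$

From left to right, cut the free grains into *packets* of $W$ grains, ignoring the remainder. By (3), the core of each player in $X$ contains a packet. The packets contained in a core are consecutive.

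Consider a run of $k$ consecutive packets. Let $Y\subseteq X$ consist of the players whose cores contain no packet outside this run, and suppose $Y\ne\emptyset$. The hull of their cores has at most $kW+2(W-1)$ free grains. By (3), $|Y|\le k$. By Fact 1, every player in $X$ can therefore receive its own packet from its core.

The spans of these players are the hulls of their packets. They are disjoint, so they add at most 1 to the width. ∎

**Theorem 2.** For every fixed $\varepsilon>0$, max-min allocation with intervals of items has a polynomial-time $(7/4+\varepsilon)$-approximation.

*Proof.* Proceed as in Theorem 1, with Lemma 7 in place of Lemma 3. The width is now constant. For each successful target $T$, Lemma 1 gives value at least $(4/7-7/g)T$. ∎

## 5 Hardness of Approximation

We reduce from the following problem, which we call *Interval Choice*. We are given points $1,\dots,z$ and $k$ pairs of intervals $(a_i,a_i']$ and $(b_i,b_i']$, with integers
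$$0\le a_i<a_i'\le b_i<b_i'\le z.$$
The task is to choose one interval from each pair so that all points are covered. Closely related problems are treated in [1]. We include a proof of the version that we need.

**Lemma 8.** Interval Choice is NP-hard.

*Proof.* Take a CNF formula in which every variable occurs both positively and negatively. Create a point for every clause and for every occurrence of a literal. Order the points so that the occurrences of each literal form an interval.

For each variable, create a pair consisting of the intervals of its two literals. For each occurrence, create a pair consisting of its own point and the point of its clause.

Given a satisfying assignment, choose the intervals of the true literals. Let occurrences of true literals cover their clauses, and let the other occurrences cover themselves. This covers all points.

Conversely, in a cover, declare a literal true if its interval is chosen. Each clause is covered by one of its occurrences. The point of that occurrence can then be covered only by the interval of its literal, so the clause is satisfied. ∎

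We may assume that some interval contains the point 1, so some $a_i$ equals 0. We build a line consisting of $k$ *gadgets*, in the order $1,\dots,k$, followed by a *tail*.

Each gadget has ten items with the following values.

| Position | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| Value | 2 | 2 | 3 | 2 | 1 | 3 | 2 | 1 | 3 | 3 |

The tail consists of consecutive, possibly empty zones $Z_0,\dots,Z_z$. For each $i$, put one item of value 1 in $Z_{a_i}$ and one in $Z_{b_i}$. Then move one item from $Z_0$ to $Z_z$. For $x\in[z]$, the number of items in $Z_x\cup\dots\cup Z_z$ is
$$1+|\{i:a_i\ge x\}|+|\{i:b_i\ge x\}|. \tag{4}$$

Gadget $i$ has eight players.

- Four *local* players have the windows $[1,5]$, $[2,8]$, $[4,6]$ and $[6,8]$ within the gadget.
- Four *long* players have windows starting at positions $1,2,4,7$ of the gadget. Their *reaches* are $a_i,a_i',b_i,b_i'$, respectively. The window of a player with reach $x$ extends to the end of $Z_x$.

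There are $8k$ players, and the total value is $24k$. There are $4k$ items of value 1 and $4k$ items of value 2.

**Lemma 9.** We have $\mathrm{OPT}\ge3$ if and only if the Interval Choice instance has a cover.

*Proof.* Suppose there is a cover. In gadget $i$, allocate the items at the following positions, according to the chosen interval.

| Chosen interval | $[1,5]$ | $[2,8]$ | $[4,6]$ | $[6,8]$ | Remaining items of value 2 |
|---|---|---|---|---|---|
| $(a_i,a_i']$ | 1, 5 | 3 | 6 | 7, 8 | 2, 4 |
| $(b_i,b_i']$ | 3 | 2, 8 | 4, 5 | 6 | 1, 7 |

Give each remaining item of value 2 to the long player whose window starts there, and call these two players *active*. The other two long players receive items 9 and 10.

The active players have reaches $(a_i',b_i)$ in the first case and $(a_i,b_i')$ in the second. Compared with $(a_i,b_i)$, the number of reaches that are at least $x$ increases by one exactly when $x$ lies in the chosen interval. So for every $x\in[z]$, the number of active players with reach at least $x$ is at least (4). There are $2k$ active players and $2k$ items in the tail. Matching them in sorted order gives each active player an item in its window. Every player now has value 3.

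Conversely, consider an allocation of value at least 3. Every item is allocated, and every bundle has value exactly 3. Each item of value 2 must be bundled with an item of value 1, and this uses all items of value 1. So every bundle has values $\{3\}$ or $\{2,1\}$.

The four local players of a gadget can access only two items of value 3 and two of value 1. They must use all four, together with two items of value 2. This leaves four items in the gadget, each of value at least 2, and only long players of this gadget or an earlier one can take them. Every bundle contains exactly one item of value at least 2. By induction on $i$, the four items left in gadget $i$ therefore go to its own four long players.

Call a long player active if it receives an item of value 2. Each gadget has two active players, and each of them takes one item from the tail.

Suppose the long player starting at position 7 is active. It takes item 7, which forces the following choices in turn:

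1. Player $[6,8]$ takes item 6.
2. Player $[4,6]$ takes items 4 and 5.
3. Player $[1,5]$ takes item 3.
4. Player $[2,8]$ takes items 2 and 8.

Item 1 remains, so the active reaches are $(a_i,b_i')$. In this case we choose $(b_i,b_i']$.

Otherwise the active reaches are two of $a_i,a_i',b_i$. In sorted order, they are coordinatewise at most $(a_i',b_i)$. In this case we choose $(a_i,a_i']$.

All items of the tail are allocated. Hence, for every $x\in[z]$, the number of active players with reach at least $x$ is at least (4). This is possible only if some chosen interval contains $x$. ∎

**Theorem 3.** It is NP-hard to approximate max-min allocation with intervals of items within any ratio below $3/2$, even if all values lie in $\{1,2,3\}$. In particular, there is no PTAS unless P = NP.

*Proof.* The values are integers, so by Lemmas 8 and 9 it is NP-hard to distinguish $\mathrm{OPT}=3$ from $\mathrm{OPT}\le2$. ∎

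The construction also applies to makespan minimization, where every item must be assigned and the largest bundle value is minimized. The average bundle value is 3, so the makespan is 3 if there is a cover and at least 4 otherwise. Thus, when each machine accepts an interval of jobs, ratios below $4/3$ are NP-hard to achieve.

## 6 Conclusion

We showed that max-min allocation with intervals of items has no PTAS unless P = NP, and that its approximation threshold in quasi-polynomial time is $3/2$ unless NP has quasi-polynomial algorithms. Theorems 2 and 3 also show that, for integer values, deciding $\mathrm{OPT}\ge2$ is in P, while deciding $\mathrm{OPT}\ge3$ is NP-complete.

In polynomial time, a gap remains between $3/2$ and $7/4$. By Lemma 6, a version of Lemma 3 with constant width would close it. It would also be interesting to match the lower bound of $4/3$ for makespan. Our grouping argument discards medium items, which is not permitted in that setting.
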